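# Nodal deficiency as a Morse index: a proof by Courant's dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Kuchment and Smilansky proved that the nodal partition of a generic $n$-th eigenfunction with $\nu$ nodal domains is a non-degenerate critical point of the energy on equipartitions, with Morse index $n-\nu$. We give a short proof. One identity yields the Hessian from first derivatives alone, and two dimension counts yield its index. We also prove their characterisation of critical partitions. With small changes, the index computation applies to every eigenfunction in every dimension, including those with singular nodal sets.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded connected open set with smooth boundary, and let $V\in C^\infty(\overline\Omega)$. All functions are real. Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $H=-\Delta+V$.

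By Courant's theorem, an eigenfunction $\psi$ for $\lambda_n$ has $\nu\le n$ nodal domains. Helffer, Hoffmann-Ostenhof and Terracini [HHT] related the case $\nu=n$ to minimal partitions. Berkolaiko, Kuchment and Smilansky [BKS], following a result on quantum graphs [BBRS], showed that the *nodal deficiency* $n-\nu$ is the Morse index of the partition energy.

### Previous proofs

We know of two proofs.

1. **The original proof** [BKS, §5] builds three sphere bundles over manifolds of partitions, one with infinite-dimensional fibres. It computes an index on the largest bundle. It then transfers this index to the equipartitions through a foliation, a reduction theorem for Hessians, a restriction and a projection.

2. **The Dirichlet-to-Neumann proof** of Berkolaiko, Canzani, Cox and Marzuola [BCCM] computes second shape derivatives and identifies the Hessian with a two-sided Dirichlet-to-Neumann operator. A regularity theorem shows that the two have the same index. The index of the operator is obtained by spectral flow in [BCHS], which builds on [CJM, BCM].

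The second approach also covers multiple eigenvalues and non-bipartite partitions. In [BCCKM] it is extended to partitions of surfaces with corners, using approximation in $H^{1/2}$.

### What is new

Courant's argument uses the $\nu$ restrictions of $\psi$ to its nodal domains as test functions for the quadratic form $q$ of $H-\lambda_n$. We add further test functions: the first variations $Wf$ of the ground states when the nodal set moves with velocity $f$.

Subtracting $\psi$ from a function does not change $q$. This shows at once that the Hessian is $q(Wf)$. The index then follows by counting dimensions in the single space $H_0^1(\Omega)$.

The whole proof of the index theorem (Theorem A) is one standard perturbation lemma, proved in §3, and five short steps in §4. It uses no bundles, second shape derivatives, boundary operators or spectral flow. It does not use Hadamard's formula or any boundary integral. Section 5 proves the other theorem of [BKS] (Theorem B). Section 6 removes all genericity assumptions from the index formula (Theorem C). To our knowledge, this last result is new for singular nodal sets in dimension $d\ge3$. We do not treat non-bipartite partitions.

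Several ingredients come from earlier work. Evaluating $q$ on glued ground states, and dividing a test function by a transversal derivative of $\psi$, are ideas from [BKS]. Our Hessian formula is the volume-integral form of the one in [BCCM]. Deformations supported away from singular points are used in [BCCKM]. Subtracting the eigenfunction is the classical way to see that Rayleigh quotients are accurate to second order.

## 2. Setting and statements

We use the setting of [BKS]. Let $\Sigma\subset\overline\Omega$ be a finite disjoint union of compact connected smooth hypersurfaces, called *interfaces*. Assume that $\Sigma$ is transversal to $\partial\Omega$ and that $\partial\Sigma=\Sigma\cap\partial\Omega$. The components $D_1,\dots,D_\nu$ of $\Omega\setminus\Sigma$ form a *generic partition* $P$.

The partition is *bipartite* if there are signs $\sigma_j=\pm1$ that are opposite on the two sides of every interface. It is an *equipartition* if the lowest Dirichlet eigenvalues $\lambda_1(D_j)$ of $H$ are all equal.

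**Nearby partitions.** Fix a smooth vector field $M$ that is tangent to $\partial\Omega$ and nowhere tangent to $\Sigma$. Let $F=H^s(\Sigma)$ with $s>(d+4)/2$. The partitions near $P$ are $\{\Phi_f(D_j)\}$ for small $f\in F$, where $\Phi_f$ displaces $\Sigma$ along $fM$. We use only the following two properties.

- **(D1)** Each $\Phi_f$ is a $C^1$ diffeomorphism of $\overline\Omega$, and $\Phi_0=\mathrm{id}$. The map $f\mapsto\Phi_f\in C^1(\overline\Omega;\mathbb R^d)$ is of class $C^r$, for some $1\le r\le\infty$.
- **(D2)** The velocity $X_f=\frac{d}{dt}\Phi_{tf}\big|_{t=0}$ equals $fM$ on $\Sigma$.

Two choices of $\Phi_f$ occur in [BKS]. The Appendix checks that both have these properties, one with $r=1$ and the other with $r=\infty$.

**The energy and its indices.** Let $P$ be an equipartition. For small $f$ put
$$e_j(f)=\lambda_1(\Phi_f(D_j)),\qquad \mathcal E=\{f: e_1(f)=\dots=e_\nu(f)\}.$$
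The *energy* $\Lambda:\mathcal E\to\mathbb R$ is the common value of the $e_j$. Let $T$ be the tangent space of $\mathcal E$ at $0$.

As in [BKS], the *Hessian* at a critical point is the quadratic term of the Taylor expansion. That is, it is the quadratic form $Q$ on $T$ such that
$$\Lambda(f(t))=\Lambda(0)+t^2Q(f'(0))+o(t^2)$$
for every $C^1$ curve in $\mathcal E$ with $f(0)=0$. The existence of this expansion is part of what we prove.

The *Morse index* $\mu$ is the largest dimension of a subspace on which $Q$ is negative definite. The index $\mu^0\ge\mu$ is the largest dimension of a subspace on which $Q\le0$. The critical point is *non-degenerate* if $\mu=\mu^0$.

**Theorem A** ([BKS, Theorem 11]). *Let $\lambda_n$ be simple, and suppose that the nodal partition $P$ of its eigenfunction $\psi$ is generic, with $\nu$ domains. Then $\mathcal E$ is a $C^r$ submanifold of codimension $\nu-1$ near $0$, the partition $P$ is a critical point of $\Lambda$, and*
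$$\mu=\mu^0=n-\nu .$$

In [BKS] it is also assumed that $0$ is a regular value of the normal derivative of $\psi$ on $\partial\Omega$. We do not use that assumption.

**Theorem B** ([BKS, Theorem 9]). *Let $P$ be a generic bipartite equipartition. Then $\mathcal E$ is a $C^r$ submanifold of codimension $\nu-1$ near $0$, and the following are equivalent:*

1. *$P$ is the nodal partition of an eigenfunction $\psi$.*
2. *$P$ is a critical point of $\sum_j c_je_j$ on $F$, for some $c_j\ge0$ with $\sum_j c_j=1$.*
3. *$P$ is a critical point of $\Lambda$ on $\mathcal E$.*

*In that case $c_j=\int_{D_j}\psi^2$ when $\int_\Omega\psi^2=1$. If $\Omega$ is simply connected, these statements are also equivalent to:*

4. *On each interface, the normal derivatives of the two adjacent ground states are proportional.*

**Standard facts.** Besides the implicit function theorem, the Fredholm alternative, the trace theorem and the min–max principle, we use the following facts about a bounded connected open set $D$.

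- The eigenvalue $\lambda_1(D)$ is simple. Its eigenfunctions, the *ground states*, are exactly the eigenfunctions without zeros in $D$.
- Eigenfunctions are smooth up to the smooth part of $\partial D$. There a ground state has nonzero normal derivative, by Hopf's lemma.
- A function in $C(\overline D)\cap H^1(D)$ that vanishes on $\partial D$ belongs to $H^1_0(D)$. No regularity of $D$ is needed.

See [GT, Chapters 3, 6, 8] and [Br, §9.4].

## 3. The ground states depend differentiably on the partition

Let $P$ be an equipartition. Adding a constant to $V$, we assume from now on that $\lambda_1(D_j)=0$ for all $j$. Functions in $H^1_0(D_j)$ are extended by zero. On $H_0^1(\Omega)$ put
$$\langle u,v\rangle=\int_\Omega uv,\qquad q(u,v)=\int_\Omega(\nabla u\cdot\nabla v+Vuv),\qquad q(u)=q(u,u).$$

Define $q_f$ and $\langle\cdot,\cdot\rangle_f$ by evaluating these forms on $u\circ\Phi_f^{-1}$ and $v\circ\Phi_f^{-1}$. With $A=(D\Phi_f)^{-\mathsf T}$ and $J=\det D\Phi_f$, this gives
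$$q_f(u,v)=\int_\Omega\big(A\nabla u\cdot A\nabla v+(V\circ\Phi_f)\,uv\big)J,\qquad \langle u,v\rangle_f=\int_\Omega uv\,J. \tag{1}$$
By (D1), the coefficients are $C^r$ functions of $f$ in the supremum norm.

**Lemma 1.** *Let $u_j$ be a ground state of $D_j$. Near $f=0$ the function $e_j$ is $C^r$, and there is a $C^r$ map $f\mapsto v_j(f)\in H^1_0(D_j)$ such that $v_j(0)=u_j$ and*
$$q_f(v_j(f),k)=e_j(f)\langle v_j(f),k\rangle_f\quad\text{for all }k\in H^1_0(D_j),\qquad \langle v_j(f),v_j(f)\rangle_f=\langle u_j,u_j\rangle .$$

*Proof.* This is the usual argument; compare [HP, Chapter 5]. Consider the $C^r$ map
$$(f,v,e)\longmapsto\big(q_f(v,\cdot)-e\langle v,\cdot\rangle_f,\ \ \langle v,v\rangle_f-\langle u_j,u_j\rangle\big)\in H^1_0(D_j)^*\times\mathbb R .$$
It vanishes at $(0,u_j,0)$. Its derivative in $(v,e)$ at that point is
$$(\dot v,\dot e)\longmapsto\big(q(\dot v,\cdot)-\dot e\langle u_j,\cdot\rangle,\ \ 2\langle u_j,\dot v\rangle\big).$$
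By the Fredholm alternative, $\dot v\mapsto q(\dot v,\cdot)$ has kernel $\mathbb Ru_j$, and its range is the annihilator of $u_j$. Hence the derivative is bijective.

The implicit function theorem gives a $C^r$ eigenpair $(v_j(f),e(f))$ with $e(0)=0$. By min–max, the second eigenvalue of $\Phi_f(D_j)$ tends to $\lambda_2(D_j)>0$ as $f\to0$. So $e(f)$ is the first eigenvalue for small $f$. ∎

In particular, $\Lambda$ is the restriction of a $C^r$ function. We write $\ell_j=De_j(0)\in F^*$.

## 4. Proof of Theorem A

Normalise $\psi$ so that $\langle\psi,\psi\rangle=1$, and put
$$u_j=\psi\,1_{D_j},\qquad c_j=\langle u_j,u_j\rangle,\qquad K=\bigoplus_{j}H_0^1(D_j)\subset H^1_0(\Omega).$$
Then $c_j>0$ and $\sum_j c_j=1$. Each $u_j$ is a ground state of $D_j$ with eigenvalue $\lambda_n$. So $P$ is an equipartition, and $\lambda_n=0$ in our normalisation. Consequently
$$q\ge0\ \text{ on }K,\qquad q(u_j,K)=0,\qquad q(\psi,\cdot)=0\ \text{ on }H_0^1(\Omega). \tag{2}$$

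**Step 1. Subtract the eigenfunction.** With $v_j$ from Lemma 1, define
$$w(f)=\sum_j v_j(f)-\psi\circ\Phi_f\ \in H^1_0(\Omega).$$
Then $w(0)=0$. Since $\psi\in C^\infty(\overline\Omega)$, the map $w$ is differentiable at $0$. Write $w(f)=Wf+o(\|f\|)$ in $H_0^1(\Omega)$. The $v_j(f)$ stay in the closed subspace $K$, so
$$Wf+X_f\cdot\nabla\psi\in K. \tag{3}$$

By (2), $q_f(\psi\circ\Phi_f,\cdot)=0$. The subtracted term therefore contributes nothing to $q_f$, and Lemma 1 gives the exact identities
$$q_f(w(f),k)=\sum_j e_j(f)\langle v_j(f),k\rangle_f\quad(k\in K),\qquad q_f(w(f))=\sum_jc_je_j(f).$$
Now insert $w(f)=Wf+o(\|f\|)$ and $e_j(f)=\ell_j(f)+o(\|f\|)$. The forms (1) and the $v_j$ are continuous at $f=0$, so the leading terms give
$$q(Wf,k)=\sum_j\ell_j(f)\langle u_j,k\rangle\qquad(k\in K), \tag{4}$$
$$\sum_jc_je_j(f)=q(Wf)+o(\|f\|^2). \tag{5}$$

**Step 2. Every test function is a variation, modulo $K$.** By Hopf's lemma, $\nabla\psi$ is a nonzero normal vector along $\Sigma\cap\Omega$. Hence $M\cdot\nabla\psi\neq0$ there. Functions in $K$ have zero trace on $\Sigma$, so by (3) and (D2) the trace of $Wf$ is $-f\,M\cdot\nabla\psi$. Therefore
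$$Wf\in K\ \Longrightarrow\ f=0. \tag{6}$$

For $z\in\mathcal D:=C_c^\infty(\Omega)$ put
$$f_z=-\frac{z}{M\cdot\nabla\psi}\Big|_\Sigma .$$
This function is smooth and vanishes near $\partial\Sigma$, so $z\mapsto f_z$ is a linear map into $F$. The $C^1$ function $z+X_{f_z}\cdot\nabla\psi$ vanishes on $\Sigma$. It also vanishes on $\partial\Omega$, to which $X_{f_z}$ is tangent. So it lies in $K$. Using (3), and then (2) and (4), we obtain
$$z-Wf_z\in K,\qquad q(z,u_j)=q(Wf_z,u_j)=c_j\ell_j(f_z). \tag{7}$$

**Step 3. The Hessian.** By (5), $\sum_j c_j\ell_j=0$. Up to scale, this is the only linear relation among the $\ell_j$. Indeed, suppose $\sum_j a_jc_j\ell_j=0$. By (7), $q(z,\sum_j a_ju_j)=0$ for all $z\in\mathcal D$. Hence $\sum_j a_ju_j\in\ker H=\mathbb R\psi$, and all the $a_j$ are equal.

Since $\sum_j c_j=1$, no nontrivial relation has coefficients with sum zero. In other words, the $\nu-1$ functionals $\ell_j-\ell_\nu$, $j<\nu$, are independent. So $\mathcal E$ is a $C^r$ submanifold of codimension $\nu-1$ near $0$, with tangent space
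$$T=\{\ell_1=\dots=\ell_\nu\}=\{\ell_1=\dots=\ell_\nu=0\}.$$

On $\mathcal E$ the left side of (5) is $\Lambda$. Thus $P$ is a critical point, and (5) and (4) give
$$Q(f)=q(Wf),\qquad q(Wf,K)=0\qquad(f\in T). \tag{8}$$

**Step 4. The bound $\mu^0\le n-\nu$.** Suppose $Q\le0$ on a finite-dimensional subspace $L\subset T$. Let $U=\operatorname{span}(u_1,\dots,u_\nu)\subset K$. By (6), the space $W(L)+U$ has dimension $\dim L+\nu$. By (2) and (8),
$$q(Wf+u)=Q(f)\le0\qquad(f\in L,\ u\in U).$$
Exactly $n$ eigenvalues of $H$ are $\le0$. The min–max principle gives $\dim L+\nu\le n$.

**Step 5. The bound $\mu\ge n-\nu$.** The form $q$ is negative definite on the span of the first $n-1$ eigenfunctions. Approximating these eigenfunctions in $H_0^1(\Omega)$, we find an $(n-1)$-dimensional subspace $Z\subset\mathcal D$ on which $q$ is negative definite.

The $\nu$ conditions $q(z,u_j)=0$ add up to $q(z,\psi)=0$, which always holds. They therefore define a subspace $Z_0\subset Z$ with
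$$\dim Z_0\ge(n-1)-(\nu-1)=n-\nu .$$
Let $0\ne z\in Z_0$. By (7), $f_z\in T$ and $z=Wf_z+k$ for some $k\in K$. By (8) and (2),
$$0>q(z)=Q(f_z)+q(k)\ge Q(f_z).$$
So $z\mapsto f_z$ is injective on $Z_0$, and $Q$ is negative definite on its image.

Steps 4 and 5 give $n-\nu\le\mu\le\mu^0\le n-\nu$. ∎

## 5. Proof of Theorem B

This section follows the Lagrange multiplier argument of [BKS]. Let $\phi_j$ be the positive normalised ground state of $D_j$, and let $N_j$ be the outward unit normal. We need Hadamard's formula. Since $D_j$ may have edges along $\partial\Sigma$, we include a proof.

**Lemma 2.** *For $f\in C_c^\infty(\Sigma\cap\Omega)$,*
$$\ell_j(f)=-\int_{\Sigma\cap\partial D_j}|\nabla\phi_j|^2\,f\,M\cdot N_j .$$

*Proof.* Write $\phi=\phi_j$ and $X=X_f$. Apply Lemma 1 with $u_j=\phi$, and differentiate $e_j(f)=q_f(v_j(f))$. The derivative of $v_j$ does not contribute, because $q(\phi,\cdot)=0$ on $H_0^1(D_j)$. So (1) gives
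$$\ell_j(f)=\int_{D_j}\Big((|\nabla\phi|^2+V\phi^2)\operatorname{div}X+\phi^2\,X\cdot\nabla V-2\,\nabla\phi\cdot(DX)\nabla\phi\Big).$$
Since $\Delta\phi=V\phi$, the integrand is the divergence of
$$(|\nabla\phi|^2+V\phi^2)X-2(X\cdot\nabla\phi)\nabla\phi .$$
On the smooth part of $\partial D_j$, this field has normal component $-|\nabla\phi|^2X\cdot N_j$, which is zero on $\partial\Omega$. If $X$ vanishes near $\partial\Sigma$, the divergence theorem finishes the proof.

In general $X$ is $C^1$ and vanishes on $\partial\Sigma$. Choose smooth cutoffs $0\le\chi_\varepsilon\le1$ that equal $0$ within distance $\varepsilon$ of $\partial\Sigma$, equal $1$ beyond distance $2\varepsilon$, and satisfy $|\nabla\chi_\varepsilon|\le C/\varepsilon$. Apply the divergence theorem with $\chi_\varepsilon X$ in place of $X$. These fields are bounded in $C^1$, so the volume integrals tend to $\ell_j(f)$ by dominated convergence. For small $\varepsilon$ the boundary integral is the stated one. ∎

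*The manifold.* Suppose $\sum_j b_j\ell_j=0$. By Lemma 2, on every interface between $D_i$ and $D_j$ we have, inside $\Omega$,
$$b_i|\nabla\phi_i|^2=b_j|\nabla\phi_j|^2. \tag{9}$$
Both gradients are nonzero. The graph with a vertex for each domain and an edge for each interface is connected. Hence the $b_j$ are all positive, all negative, or all zero.

In particular, $\sum_j b_j=0$ forces $b=0$. As in Step 3, the $\ell_j-\ell_\nu$ are independent, and $\mathcal E$ is a $C^r$ submanifold of codimension $\nu-1$. It also follows that at most one relation has $\sum_j b_j=1$.

*Gluing.* Suppose there are nonzero constants $a_j$ with $a_i\nabla\phi_i=a_j\nabla\phi_j$ on every interface. Put $\psi=\sum_j a_j\phi_j\in H_0^1(\Omega)$. In Green's formula the interface terms cancel, so $q(\psi,z)=0$ for all $z\in C_c^\infty(\Omega)$. Thus $\psi$ is an eigenfunction with nodal partition $P$.

*Statement 1 implies statement 2.* Step 1 used only that $\psi$ is an eigenfunction. So (5) gives $\sum_j c_j\ell_j=0$ with $c_j=\int_{D_j}\psi^2$. We have just seen that these coefficients are unique.

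*Statement 2 implies statement 1.* All the $c_j$ are positive. Across an interface, $\nabla\phi_i$ and $\nabla\phi_j$ point in opposite normal directions. By (9) we may glue with $a_j=\sigma_j\sqrt{c_j}$.

*Statements 2 and 3 are equivalent.* On $\mathcal E$ we have $\sum_j c_je_j=\Lambda$, so 2 implies 3. If 3 holds, then $\ell_\nu$ vanishes on $T=\bigcap_j\ker(\ell_j-\ell_\nu)$. It is therefore a linear combination of the $\ell_j-\ell_\nu$. This gives a relation $\sum_j c_j\ell_j=0$ with $\sum_j c_j=1$, whose coefficients must be positive.

*Statement 4.* It follows from statement 1 because $\psi$ is $C^1$. Conversely, let $\Omega$ be simply connected. Then the graph is a tree. Indeed, a cycle would give a loop in $\Omega$ that crosses some interface exactly once, transversally. This contradicts the homotopy invariance of the mod 2 intersection number [GP, Chapter 2]. On a tree, statement 4 lets us choose the constants $a_j$ one after another, and gluing gives statement 1. ∎

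## 6. Arbitrary eigenfunctions

When the nodal set is singular, we follow [BCCKM] and regard the energy as a function of the deformation. Let $F$ be any Banach space, and let $\Phi_f$ be any family satisfying (D1). In place of (D2), assume that every field in $C_c^\infty(\Omega;\mathbb R^d)$ is a velocity $X_f$. An example is $\Phi_X=\mathrm{id}+X$, where $X$ ranges over small $C^1$ fields vanishing on $\partial\Omega$.

Define $\mathcal E$, $\Lambda$ and $\mu$ as before. Different parameters can now give the same partition, so we make no claim of non-degeneracy.

**Theorem C.** *Let $\psi$ be any eigenfunction of $H$, with eigenvalue $\lambda$ and nodal domains $D_1,\dots,D_\nu$. Let $n$ be the least index with $\lambda_n=\lambda$. Then $\mathcal E$ is a $C^r$ submanifold of codimension $\nu-1$ near $0$, and $0$ is a critical point of $\Lambda$ with Morse index $n-\nu$.*

We use three published results, none of which was needed above.

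- **(i)** An eigenfunction cannot vanish on a nonempty open subset of $\Omega$ [Ar].
- **(ii)** The set $S=\{x\in\Omega:\psi(x)=0,\ \nabla\psi(x)=0\}$ has locally finite $(d-2)$-dimensional Hausdorff measure [HHHN]. For $d=2$ this is the classical fact that $S$ is discrete. For $d=1$ the set is empty.
- **(iii)** A relatively closed set $S\subset\Omega$ of locally finite $(d-2)$-dimensional measure has zero capacity. Consequently $C_c^\infty(\Omega\setminus S)$ is dense in $H_0^1(\Omega)$ [HKM, Chapter 2].

*Proof.* Again take $\lambda=0$. Lemma 1 and Step 1 used no regularity of the $D_j$ and no simplicity of $\lambda$. So (2)–(5) hold.

In Step 2, use the dense subspace $\mathcal D=C_c^\infty(\Omega\setminus S)$. Choose $f_z$ linearly in $z$ so that
$$X_{f_z}=-\frac{z\,\nabla\psi}{|\nabla\psi|^2+\psi^2}\in C_c^\infty(\Omega;\mathbb R^d).$$
This can be done on an algebraic basis, since no continuity in $z$ is needed. Then
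$$z+X_{f_z}\cdot\nabla\psi=\frac{z\,\psi^2}{|\nabla\psi|^2+\psi^2}$$
is smooth and vanishes on every $\partial D_j$. It therefore lies in $K$, and (7) follows.

If $g=\sum_j a_ju_j\in\ker H$, then $g-a_1\psi\in\ker H$ vanishes on $D_1$. By (i), $g=a_1\psi$. Thus $U\cap\ker H=\mathbb R\psi$, which is all that Step 3 requires. Steps 3 and 5 now apply. They give the manifold structure, criticality, (8), and $\mu\ge n-\nu$.

For the upper bound, let $m=\dim\ker H$ and $U'=U+\ker H$. Then $\dim U'=\nu+m-1$. Suppose $Q$ is negative definite on a finite-dimensional subspace $L\subset T$. By (2) and (8),
$$q(Wf+u)=Q(f)\qquad(f\in L,\ u\in U').$$
Hence $(f,u)\mapsto Wf+u$ is injective, and $q\le0$ on its image. Exactly $n+m-1$ eigenvalues are $\le0$. So $\dim L+\nu+m-1\le n+m-1$, that is, $\dim L\le n-\nu$. ∎

## Appendix: the deformations in [BKS] satisfy (D1) and (D2)

In [BKS], a function $f\in H^s(\Sigma)$ is extended by a bounded linear operator $E$ to a function of class $H^{s+1/2}\subset C^2$. We may take $M$ and $Ef$ to be defined on $\mathbb R^d$, with support in a fixed ball.

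*First choice.* The partitions in [BKS] are defined by $\Phi_f=\gamma_1$, where $\gamma_t$ is the flow of $Y=(Ef)M$. This field is tangent to $\partial\Omega$, so $\gamma_1$ is a diffeomorphism of $\overline\Omega$. The flow solves
$$\gamma_t-\mathrm{id}-\int_0^tY\circ\gamma_\tau\,d\tau=0\qquad\text{in }C\big([0,1];C^1(\overline\Omega;\mathbb R^d)\big).$$
Composition is a $C^1$ map from $C^2\times C^1$ to $C^1$. At $f=0$, the derivative of the left side in $\gamma$ is the identity. The implicit function theorem gives (D1) with $r=1$, and $X_f=(Ef)M$.

*Second choice.* Let $\theta_t$ be the flow of the smooth field $M$, and put $\Phi_f(x)=\theta_{(Ef)(x)}(x)$. In coordinates that straighten $M$, this is the map $x+(Ef)M$ used in [BKS] to prove smoothness.

Composition with the fixed smooth map $\theta$ is a $C^\infty$ operation on $C^1$ functions. For small $f$, the map $\Phi_f$ is $C^1$-close to the identity and sends $\Omega$ and $\partial\Omega$ into themselves. It is therefore a diffeomorphism of $\overline\Omega$. Thus (D1) holds with $r=\infty$, and again $X_f=(Ef)M$.
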